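\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dg}{\mathcal{D}_g(1)}

\title{Teichm\"uller Discs in the Rank One Locus\\ and the Torelli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We give a short proof that the Eierlegende Wollmilchsau and the Ornithorynque generate the only Teichm\"uller discs along which the derivative of the period matrix has rank one. This contains Aulicino's theorem on discs with completely degenerate Kontsevich-Zorich spectrum, together with the results of M\"oller and Aulicino-Norton on Shimura-Teichm\"uller curves, and none of these is used. The proof needs no degenerating surfaces, no orbit closure theorem and no computer. Its main step applies the Torelli theorem to a single shear.
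\end{abstract}

\section{Introduction}

The Kontsevich-Zorich cocycle \cite{Kon} describes how the Teichm\"uller geodesic flow acts on the cohomology of a surface of genus $g$. Its spectrum is called \emph{completely degenerate} when the exponents $\lambda_2, \ldots, \lambda_g$ all vanish. Forni \cite{ForHand} showed that this happens for an $\SL_2(\RR)$-invariant ergodic probability measure exactly when the measure is supported in the locus $\Dg$ where the derivative of the period matrix has rank one. He also found an example in genus three, the Eierlegende Wollmilchsau $(M_3,\omega_{M_3})$. Forni and Matheus \cite{FM} found one in genus four, the Ornithorynque $(M_4,\omega_{M_4})$.

It took several papers to show that there are no others. M\"oller \cite{Mol} classified the Teichm\"uller \emph{curves} in $\Dg$ for $g \neq 5$. Aulicino \cite{Aul1} studied arbitrary Teichm\"uller \emph{discs} by degenerating them in the Deligne-Mumford compactification. Theorem 1.1 in the 2012 version of his paper states that $\Dg$ contains no disc for $g = 2$ or $g \geq 13$, only the known disc for $g = 3, 4$, and no disc for any $g \geq 5$ provided that $\mathcal{D}_5(1)$ contains no Teichm\"uller curve. In \cite{Aul2} he showed that every disc in $\Dg$ is closed, using M\"oller's work and the orbit closure theorems of \cite{EM, EMM}. Finally, Aulicino and Norton \cite{AN} excluded genus five by means of higher order plumbing expansions and a large computer search, and they shortened the argument of \cite{Aul2}. We prove the combined result directly.

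\begin{theorem}
\label{Main}
For $g = 2$ and for $g \geq 5$, the locus $\Dg$ contains no Teichm\"uller disc. For $g = 3, 4$ it contains exactly one, which is generated by $(M_g,\omega_{M_g})$.
\end{theorem}

This includes every assertion of \cite[Theorem 1.1]{Aul1}, with the hypothesis on genus five removed.

The proof starts from the fact that only a two-dimensional piece of the Hodge structure varies along a disc in $\Dg$. A length-area estimate puts the core curve of every cylinder in that piece, so the surface covers a torus, with some degree $d$, cf.\ Proposition \ref{Cover}. A matrix congruent to the identity modulo $d$ then leaves the Jacobian unchanged. By the Torelli theorem it is, up to sign, the derivative of an affine map, cf.\ Proposition \ref{Affine}. This already reduces the theorem of \cite{Aul1} to that of \cite{Mol}.

To dispense with \cite{Mol} and \cite{AN} as well, we determine the sign for a shear. It is negative, and the resulting affine map is an involution on the horizontal saddle connections, cf.\ Proposition \ref{Involution}. This symmetry and the formula for the sum of the exponents leave three types of cover, cf.\ Proposition \ref{ThreeTypes}. Two of them are the known examples, and a pigeonhole argument excludes the third.

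Several ideas are taken from earlier work, although we prove what we need. That parallel cylinders are homologous appears in \cite[Lemma 5.3]{Mol} and \cite{Aul1}. The fixed part of the Jacobian, the passage to level $d$, and the use of the monodromy of the torus cover are due to M\"oller. So is equation (\ref{Degree}) below \cite[Corollary 5.15]{Mol}, whose link with the formula of \cite{EKZ} is used in \cite{AN}. The reduction to two cylinders and to branching over $2$-torsion points was obtained in \cite{AN} from plumbing expansions, and Lemma \ref{Window} is a variant of the Window Lemma of that paper. To our knowledge, the new points are the use of the Torelli theorem on a disc not yet known to be closed, and the involution of Proposition \ref{Involution} with its consequences.

\section{Preliminaries}

\subsection{The Rank One Locus}

Let $\omega \neq 0$ be a holomorphic Abelian differential on a compact Riemann surface $X$ of genus $g \geq 2$. Identify $\CC$ with $\RR^2$. For $M \in \GL_2^+(\RR)$, the surface $M \cdot (X,\omega)$ is the same topological surface with the form $M \circ \omega$ and the complex structure that makes this form holomorphic. Thus all surfaces in an orbit share their homology and cohomology. As in \cite{Aul1}, differentials are taken up to real scale, so a \emph{Teichm\"uller disc} may be regarded as a $\GL_2^+(\RR)$-orbit. Each surface in the orbit is a complex multiple of
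$$\omega_\tau = \Re(\omega) + \tau\, \Im(\omega)$$
for some $\tau$ in the upper half plane. We write $X_\tau$ for the corresponding Riemann surface.

The \emph{rank one locus} $\Dg$ consists of the pairs $(X,\omega)$ for which the symmetric form
$$B_\omega(\alpha,\beta) = \int_X \alpha\beta\, \frac{\bar\omega}{\omega}, \qquad \alpha, \beta \in H^{1,0}(X),$$
has rank one. By Rauch's formula \cite[Proposition A.3]{IT}, this form is the derivative of the period matrix along the disc. We use the formula in its basis-free form. If $\alpha_\tau \in H^{1,0}(X_\tau)$ is a smooth family of cohomology classes and $\dot\alpha$ is its derivative in some direction, then
\begin{equation}
\label{Rauch}
\int_X \dot\alpha \wedge \beta = \kappa\, B_{\omega_\tau}(\alpha_\tau,\beta) \quad \text{for all } \beta \in H^{1,0}(X_\tau),
\end{equation}
where the scalar $\kappa$ depends only on $\tau$ and the direction.

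The two examples are
$$M_3: w^4 = x(x-1)(x-t), \quad \omega_{M_3} = dx/w^2,$$
$$M_4: w^6 = x(x-1)(x-t), \quad \omega_{M_4} = dx/w^3,$$
where $t \neq 0, 1$. They generate Teichm\"uller discs in $\mathcal{D}_3(1)$ and $\mathcal{D}_4(1)$ by \cite{ForHand} and \cite{FM}.

\subsection{Three General Theorems}

The remaining results that we quote make no reference to $\Dg$.

\begin{theorem}[Masur {\cite[Theorem 2]{Mas}}]
\label{Masur}
The directions in which $(X,\omega)$ has a closed regular trajectory are dense in the circle.
\end{theorem}

\begin{theorem}[Torelli, see {\cite[Theorem 12.1]{Mil}}]
\label{Torelli}
Let $X$ and $Y$ be compact Riemann surfaces of genus $g \geq 2$. Let $u: H_1(Y,\ZZ) \to H_1(X,\ZZ)$ be an isomorphism that preserves the intersection form and satisfies $u^*H^{1,0}(X) = H^{1,0}(Y)$. Then there is a biholomorphism $f: Y \to X$ with $f_* = \pm u$.
\end{theorem}

\begin{theorem}[Eskin-Kontsevich-Zorich {\cite[Corollary 8]{EKZ}}]
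\label{Sum}
Let $S$ be a square-tiled translation surface whose zeros have orders $m_1, \ldots, m_n$, and let $\mathcal{O}$ be its $\SL_2(\ZZ)$-orbit. The exponents of its Teichm\"uller curve satisfy
$$\lambda_1 + \cdots + \lambda_g = \frac{1}{12}\sum_{i=1}^n \frac{m_i(m_i+2)}{m_i+1} + \frac{1}{|\mathcal{O}|}\sum_{S' \in \mathcal{O}} \sum_{C} \frac{\mathrm{height}(C)}{\mathrm{circumference}(C)},$$
where $\lambda_1 = 1$ and $C$ runs over the horizontal cylinders of $S'$.
\end{theorem}

\section{Cylinders and the Torus Cover}

From now on $(X,\omega)$ generates a Teichm\"uller disc in $\Dg$. Let $F \subset H^1(X,\CC)$ be the orthogonal complement of $\CC\omega \oplus \CC\bar\omega$ for the wedge product. It is the same for all surfaces in the disc. Set $V = F \cap H^{1,0}(X)$, so that $H^{1,0}(X) = \CC\omega \oplus V$ and $F = V \oplus \overline{V}$.

\begin{lemma}
\label{Constant}
The subspace $V \subset H^1(X,\CC)$ is the same for all surfaces in the disc.
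\end{lemma}

\begin{proof}
We have $B_\omega(\alpha,\omega) = \int_X \alpha \wedge \bar\omega$. This is nonzero for $\alpha = \omega$ and zero for $\alpha \in V$. Since $B_\omega$ has rank one, it vanishes on $V \times V$. The same holds for $V_\tau = F \cap H^{1,0}(X_\tau)$ at every $\tau$. If $\alpha_\tau$ is a local section of $V_\tau$, then $\dot\alpha$ lies in $F$, and by (\ref{Rauch}) it is orthogonal to $V_\tau$. As $V_\tau$ is Lagrangian in $F$, we get $\dot\alpha \in V_\tau$. Hence $V_\tau$ is constant.
\end{proof}

Let $P \subset H_1(X,\RR)$ be the annihilator of $V$, or equivalently of $F$. It is the plane Poincar\'e dual to the span of $\Re(\omega)$ and $\Im(\omega)$. Its orthogonal complement $K$ for the intersection form is the kernel of the period map $c \mapsto \int_c \omega$, and $H_1(X,\RR) = P \oplus K$.

\begin{lemma}
\label{Core}
The class of every closed regular trajectory $\gamma$ lies in $P$.
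\end{lemma}

\begin{proof}
Rotate so that $\gamma$ is horizontal, and let its cylinder have height $h$ and circumference $w$. For a holomorphic form $\alpha$, apply the Cauchy-Schwarz inequality on each horizontal circle of the cylinder and integrate over the height. This gives
$$\left| \int_\gamma \alpha \right|^2 \leq \frac{w}{h} \cdot \frac{i}{2}\int_X \alpha \wedge \bar\alpha.$$
Both integrals depend only on the class of $\alpha$. By Lemma \ref{Constant}, a class $\alpha \in V$ is holomorphic on every surface in the disc, and diagonal matrices make $w/h$ arbitrarily small. Therefore $\int_\gamma \alpha = 0$.
\end{proof}

\begin{proposition}
\label{Cover}
The absolute periods of $\omega$ form a lattice $\Lambda$. Let $d \geq 2$ be the degree of the branched cover $\pi: X \to E = \CC/\Lambda$ obtained by integrating $\omega$ from one of its zeros. Then the holonomy of every closed regular trajectory is $d$ times a primitive vector of $\Lambda$.
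\end{proposition}

\begin{proof}
By Theorem \ref{Masur} and Lemma \ref{Core}, the plane $P$ contains two integral classes whose periods are not parallel. So $P$ and $K$ are rational subspaces, and the periods form a lattice. We have $d \geq 2$ because $g \geq 2$.

Identify $H_1(E,\ZZ)$ with $\Lambda$. Then $\pi_*$ is the period map, and it sends $H_1(X,\ZZ)$ onto $\Lambda$. The transfer $\pi^!: H_1(E,\RR) \to H_1(X,\RR)$ is Poincar\'e dual to $\pi^*$. It preserves integral classes, has image $P$, and satisfies
$$\pi_*\pi^! v = dv, \qquad (\pi^! v) \cdot c = v \cdot \pi_* c.$$
Write the class of a closed regular trajectory as $\gamma = \pi^! v$. The curve $\gamma$ is simple, and it is nonseparating because its period is nonzero. So its intersection numbers with integral classes fill out $\ZZ$. Hence $v \cdot \Lambda = \ZZ$, which says that $v$ is a primitive vector of $\Lambda$. The holonomy of $\gamma$ is $dv$.
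\end{proof}

Let $\Delta \subset E$ be the set of branch values; note that $0 \in \Delta$. By Proposition \ref{Cover}, \emph{a simple closed geodesic of $E$ that misses $\Delta$ has connected preimage}, so its monodromy is a $d$-cycle.

We move within the disc to arrange that $\Lambda = 2\ZZ^2$. This normalization is preserved by $\SL_2(\ZZ)$, so anything proved about the horizontal direction applies to every rational direction.

Suppose that $k$ horizontal circles of $E$ meet $\Delta$, and let $\Gamma_0, \ldots, \Gamma_{k-1}$ be their preimages, in order of height starting from the circle through $0$. Each of the $k$ complementary annuli has connected preimage, which is therefore one cylinder of circumference $2d$. The heights of these cylinders add up to $2$. Each $\Gamma_j$ is a connected graph, with zeros as vertices and saddle connections as edges. The bottom of the cylinder above it runs once over each edge, and so does the top of the cylinder below it. Let $m_j > 0$ be the total order of the zeros on $\Gamma_j$.

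\begin{lemma}
\label{Graphs}
We have $k \geq 2$, and each $m_j$ is even. The space $H_1(\Gamma_j,\RR)$ has dimension $m_j + 1$ and injects into $H_1(X,\RR)$, and the intersection form is not identically zero on it.
\end{lemma}

\begin{proof}
If $k = 1$, then an edge of $\Gamma_0$ appears on both the top and the bottom of a cylinder of height $2$. Joining the two copies of its midpoint gives a closed regular trajectory with holonomy $(s,2)$ for some $s$. This vector is not in $d\Lambda = 2d\ZZ^2$, contrary to Proposition \ref{Cover}.

A zero of order $m$ has valence $2m+2$, so $\Gamma_j$ has Euler characteristic $-m_j$. A regular neighborhood of $\Gamma_j$ has two boundary circles, so it has genus $m_j/2 \geq 1$. Injectivity holds because $X \setminus \Gamma_j$ is connected.
\end{proof}

\section{Affine Maps from the Torelli Theorem}

\begin{proposition}
\label{Affine}
Let $M \in \SL_2(\ZZ)$ be congruent to the identity modulo $d$, and define
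$$u_M(c) = c + \pi^!\left( \tfrac{1}{d}(M - I)\,\pi_* c \right), \qquad c \in H_1(X,\RR).$$
There are a sign $\varepsilon$ and an affine automorphism of $(X,\omega)$ that has derivative $\varepsilon M$ and acts on homology by $\varepsilon u_M$.
\end{proposition}

\begin{proof}
The map $u_M$ preserves $H_1(X,\ZZ)$. It is the identity on $K$, and on $P$ it sends $\pi^! v$ to $\pi^! Mv$. So it preserves the intersection form. On cohomology it sends $\omega$ to $M \circ \omega$, and it fixes $V$ because $V$ annihilates $P$. Let $Y$ be the Riemann surface underlying $M \cdot (X,\omega)$. By Lemma \ref{Constant},
$$u_M^* H^{1,0}(X) = \CC(M \circ \omega) \oplus V = H^{1,0}(Y).$$
Theorem \ref{Torelli} gives a biholomorphism $f: Y \to X$ with $f_* = \varepsilon u_M$. The holomorphic forms $f^*\omega$ and $\varepsilon M \circ \omega$ on $Y$ have the same periods, so they are equal. Viewed as a map from $X$ to itself, $f$ is therefore affine with derivative $\varepsilon M$.
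\end{proof}

\begin{remark}
The Veech group of $(X,\omega)$ thus has finite index in $\SL_2(\ZZ)$, so every Teichm\"uller disc in $\Dg$ is a Teichm\"uller curve. A reader who accepts M\"oller's classification, as \cite{Aul1} does, has at this point a complete proof of \cite[Theorem 1.1]{Aul1}. The rest of the paper replaces \cite{Mol} and \cite{AN}.
\end{remark}

Let $\varphi$ be an automorphism given by Proposition \ref{Affine} for the shear
$$U = \left[ \begin{array}{cc} 1 & d \\ 0 & 1 \end{array} \right].$$

\begin{proposition}
\label{Involution}
There are exactly two horizontal cylinders, and both have height $1$. The derivative of $\varphi$ is $-U$. For $j = 0, 1$, the map $\varphi$ restricts to an involution of $\Gamma_j$ with exactly $m_j + 2$ fixed points.
\end{proposition}

\begin{proof}
Cycles in $\Gamma_j$ have horizontal periods, so $u_U$ fixes them and $\varphi$ multiplies them by $\varepsilon$. The map $\varphi$ permutes the disjoint graphs $\Gamma_j$. If it moved $\Gamma_j$, then $a \cdot b = \varepsilon\, a \cdot \varphi_* b = 0$ for all $a, b \in H_1(\Gamma_j,\RR)$, contrary to Lemma \ref{Graphs}. So $\varphi$ restricts to an isometry of each $\Gamma_j$.

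Suppose that an isometry of $\Gamma_j$ has finitely many fixed points and acts on $H_1(\Gamma_j,\RR)$ by a sign $\eta$. After subdividing each edge at its midpoint, the isometry preserves no edge. The Hopf trace formula then shows that the number of fixed points is
\begin{equation}
\label{Lefschetz}
1 - \eta(m_j + 1).
\end{equation}

Put $n = 1$ if $\varepsilon = 1$ and $n = 2$ if $\varepsilon = -1$. Then $\varphi^n$ has derivative $U^n$ and acts trivially on $H_1(\Gamma_j,\RR)$. Since (\ref{Lefschetz}) is negative for $\eta = 1$, the map $\varphi^n$ fixes a point in the interior of an edge. It acts by a rotation on the bottom circle of the cylinder above $\Gamma_j$, so it fixes all of $\Gamma_j$.

On a cylinder of height $h$, the map $\varphi^n$ is therefore $(x,y) \mapsto (x + ndy, y)$, and it fixes the top circle. That circle has length $2d$, so $nh \in 2\ZZ$. There are at least two heights and their sum is $2$. The only possibility is $n = 2$, with two cylinders of height $1$.

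Thus $\varepsilon = -1$, and $\varphi$ is an involution on $\Gamma_j$. It reverses the direction of edges, so its fixed points are vertices or midpoints of edges. They are counted by (\ref{Lefschetz}) with $\eta = -1$.
\end{proof}

Applied in the horizontal and vertical directions, Proposition \ref{Involution} shows that
$$\Delta \subset E[2] = \ZZ^2/2\ZZ^2.$$
In particular, $(X,\omega)$ is tiled by $4d$ unit squares.

\section{The Branching of the Torus Cover}

For $b \in E[2]$, let $\mu_b$ be the unordered list, possibly empty, of the orders of the zeros over $b$, and let $n_b$ be its sum. Any two points $b \neq b'$ of $E[2]$ lie on a closed geodesic in one of the directions $(1,0)$, $(0,1)$, $(1,1)$. Then $n_b + n_{b'}$ is one of the even numbers $m_j$ for that direction. So the four numbers $n_b$ have the same parity.

\begin{lemma}
\label{Symmetry}
If the $n_b$ are odd, then the four lists $\mu_b$ are equal. If the $n_b$ are even, then $d$ is odd and three of the lists are equal and nonempty.
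\end{lemma}

\begin{proof}
The map $\varphi$ descends to $E$, where it preserves $\Delta$ and the circle $y = 0$. So the induced map is $\bar\varphi(x,y) = (c - x - dy, -y)$ with $c \in \ZZ$. On $E[2]$ it is
\begin{equation}
\label{Action}
\bar\varphi(x,y) = (x + dy + c,\, y),
\end{equation}
and $\mu_{\bar\varphi(b)} = \mu_b$ for all $b$.

We claim that a zero fixed by $\varphi$ has even order. At a zero of order $m$ there are $2m+2$ horizontal rays, pointing alternately right and left. The map $\varphi$ permutes them by a nontrivial involution that preserves their cyclic order, so it shifts them by $m+1$ places. It also exchanges right and left, so $m+1$ is odd.

Suppose that the $n_b$ are odd. Each fiber then contains an odd number of zeros of odd order. If $\bar\varphi$ fixed $b$, the involution $\varphi$ would fix one of these zeros, contrary to the claim. Hence $\bar\varphi$ exchanges the two points of $E[2]$ on each horizontal circle. The same argument applies in the vertical direction, so all four lists agree.

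Suppose that the $n_b$ are even. The monodromy around $b$ has sign $(-1)^{n_b} = 1$, so the sign of the monodromy defines a character of $H_1(E,\ZZ/2\ZZ)$. Each of the three nonzero classes is represented by a geodesic whose monodromy is a $d$-cycle. These classes sum to zero, so $(-1)^{3(d-1)} = 1$ and $d$ is odd. By (\ref{Action}), $\bar\varphi$ now exchanges the two points of $E[2]$ on one horizontal circle and fixes the other two. So some horizontal pair has equal lists, and likewise some vertical pair. These pairs have exactly one point in common, which gives three equal lists. They are nonempty because $\Delta$ meets two horizontal circles.
\end{proof}

\begin{proposition}
\label{ThreeTypes}
There is exactly one zero over each point of $\Delta$, and one of the following holds:
\begin{itemize}
\item[(1)] $g = 3$, $d = 2$, and $\omega$ has four simple zeros.
\item[(2)] $g = 4$, $d = 3$, and $\omega$ has three double zeros.
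\item[(3)] $g = 5$, $d = 9$, and $\omega$ has four double zeros.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{Constant}, the Hodge norm on $F$ is constant along the disc, so $\lambda_2 = \cdots = \lambda_g = 0$. Every surface in the $\SL_2(\ZZ)$-orbit has two horizontal cylinders of height $1$ and circumference $2d$. Therefore Theorem \ref{Sum} reads
\begin{equation}
\label{Degree}
\sum_{b \in E[2]} w_b = 12 - \frac{12}{d}, \qquad \text{where } w_b = \sum_{m \in \mu_b} \frac{m(m+2)}{m+1}.
\end{equation}
Note that $w_b \geq n_b$, and that the lists $(1)$, $(2)$, $(1,1)$ have $w_b = 3/2$, $8/3$, $3$.

If the $n_b$ are odd, then Lemma \ref{Symmetry} gives $4w_b < 12$. So every list is $(1)$, and (\ref{Degree}) gives $d = 2$.

If the $n_b$ are even, then the three equal lists have $w_b < 4$, so they are $(2)$ or $(1,1)$. Together they contribute at least $8$, so the fourth list also has $w_b < 4$ and is $(2)$, $(1,1)$ or empty. Let $r$ of the lists be $(1,1)$ and let $s$ of them be $(2)$, so that $r + s$ is $3$ or $4$. Equation (\ref{Degree}) becomes
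$$d\,(36 - 9r - 8s) = 36.$$
Since $d$ is odd, $4$ divides $r$. The value $r = 4$ makes the left side zero. Hence $r = 0$, and $(s,d)$ is $(3,3)$ or $(4,9)$.
\end{proof}

\section{The Teichm\"uller Discs in $\mathcal{D}_3(1)$ and $\mathcal{D}_4(1)$}

\begin{proposition}
\label{Unique}
Each of $\mathcal{D}_3(1)$ and $\mathcal{D}_4(1)$ contains at most one Teichm\"uller disc.
\end{proposition}

\begin{proof}
It suffices to show that the cover $\pi$ is determined up to a translation of $E$. Let $h_\pm$ be the circles $y = \pm 1/2$, oriented to the right, and let $v_\pm$ be the circles $x = \pm 1/2$, oriented upward. The fundamental group of $E \setminus \Delta$ is generated by $h_+$, $v_+$ and loops around the points of $\Delta$. In Cases (1) and (2) of Proposition \ref{ThreeTypes}, each of these has a $d$-cycle as its monodromy. Since $d \leq 3$, the cover is cyclic. It is given by a homomorphism $\chi: H_1(E \setminus \Delta,\ZZ) \to \ZZ/d\ZZ$ that is nonzero on $h_\pm$, $v_\pm$ and the small loops.

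In genus three, $d = 2$ and $\Delta = E[2]$, so this determines $\chi$.

In genus four, $d = 3$. Translate so that $\Delta = E[2] \setminus \{0\}$. The values of $\chi$ on the three positively oriented small loops are nonzero and sum to zero, so they are equal. Replacing $\chi$ by $-\chi$ does not change the cover, so we may take them to be $1$. The annuli $|y| < 1/2$ and $|x| < 1/2$ each contain one point of $\Delta$. Hence
$$\chi(h_-) - \chi(h_+) = 1, \qquad \chi(v_+) - \chi(v_-) = 1.$$
All four values are nonzero, so $\chi(h_+) = 1$ and $\chi(v_+) = 2$. This determines $\chi$.
\end{proof}

\section{Genus Five}

It remains to exclude Case (3) of Proposition \ref{ThreeTypes}. We first record how the two involutions constrain each other.

Write the cylinder above $\Gamma_0$ as $(\RR/2d\ZZ) \times [0,1]$, and let $q_j: \RR/2d\ZZ \to \Gamma_j$, for $j = 0, 1$, be its boundary maps. Away from the finitely many points that map to zeros, define an involution $\sigma_j$ of $\RR/2d\ZZ$ by
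$$q_j(\sigma_j x) = \varphi(q_j(x)).$$
It is an orientation reversing isometry on each edge. Let $W_j \subset \RR/2d\ZZ$ be the set of all differences $x - \sigma_j x$. If $\varphi$ maps an edge of length $\ell$ in $\Gamma_j$ to itself, then $\sigma_j$ reflects that edge in its midpoint, so $W_j$ contains $(-\ell,\ell)$.

\begin{lemma}
\label{Window}
The sets $W_0$ and $W_1 + d$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that $x_0 - \sigma_0 x_0 = x_1 - \sigma_1 x_1 + d$ in $\RR/2d\ZZ$. Choose a real number $s$ congruent to $x_1 - x_0$. Then $s - d$ is congruent to $\sigma_1 x_1 - \sigma_0 x_0$. So the cylinder contains a segment from $q_0(x_0)$ to $q_1(x_1)$ with holonomy $(s,1)$, and a segment from $q_1(\sigma_1 x_1)$ to $q_0(\sigma_0 x_0)$ with holonomy $-(s-d,1)$. The image of the second segment under $\varphi$ runs from $q_1(x_1)$ to $q_0(x_0)$ and has holonomy $U(s-d,1) = (s,1)$. Together with the first segment, it forms a closed regular trajectory with holonomy $(2s,2) \notin d\Lambda$. This contradicts Proposition \ref{Cover}.
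\end{proof}

\begin{lemma}
\label{Short}
In Case (3), at most two horizontal saddle connections have length $1$.
\end{lemma}

\begin{proof}
Each $\Gamma_j$ has two vertices and six edges, of total length $18$. By Proposition \ref{Involution} it contains six fixed points of $\varphi$. By (\ref{Action}), $\varphi$ fixes the two zeros of one graph and exchanges the two zeros of the other. Choose the origin of $E$ so that the fixed zeros lie on $\Gamma_0$.

The six fixed points on $\Gamma_1$ are midpoints, so all six edges are invariant. Let $L \geq 3$ be the length of the longest one. By Lemma \ref{Window},
\begin{equation}
\label{Gap}
W_0 \cap (9-L,\, 9+L) = \emptyset.
\end{equation}

On $\Gamma_0$ exactly four edges are invariant. The map $\varphi$ exchanges the endpoints of such an edge but fixes both zeros, so these four edges are loops. Their lengths are even because their holonomies lie in $\Lambda$, and are at most $9 - L$ by (\ref{Gap}). The other two edges are exchanged by $\varphi$ and have a common length $e$. The closed path $q_0$ visits both zeros, so one of these edges leads from the first zero to the second and the other leads back. Three edges leave each zero, so there are two loops at each zero.

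Consequently, $q_0$ runs over an edge of length $e$, two loops of total length $u$, the other edge of length $e$, and two loops of total length $v$. We may assume that $u \leq v$, so $u < 9$. Place the two exchanged edges at $[0,e]$ and $[e+u,2e+u]$. On them $\sigma_0 x = 2e + u - x$, so $W_0$ contains
$$(u,\, u+2e) = (u,\, 18 - v).$$
Since $u < 9$, condition (\ref{Gap}) forces $18 - v \leq 9 - L$. On the other hand, $v$ is the length of two loops. Therefore
$$9 + L \leq v \leq 2(9 - L),$$
and $L \leq 3$. So all six edges of $\Gamma_1$ have length $3$. The loops of $\Gamma_0$ have even length, which leaves only the two exchanged edges.
\end{proof}

\begin{proposition}
\label{NoFive}
Case (3) does not occur.
\end{proposition}

\begin{proof}
Each of the two horizontal cylinders has six copies of zeros on its bottom circle and six on its top circle. Each pair, consisting of one from the bottom and one from the top, is joined inside the cylinder by a saddle connection with holonomy $(n,1)$, for some integer $0 \leq n < 18$. This gives $2 \cdot 6 \cdot 6 = 72$ distinct saddle connections, so some value of $n$ occurs at least four times. Apply a matrix in $\SL_2(\ZZ)$ that takes $(n,1)$ to $(1,0)$. The resulting surface has at least four horizontal saddle connections of length $1$, contrary to Lemma \ref{Short}.
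\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Propositions \ref{ThreeTypes} and \ref{NoFive}, a Teichm\"uller disc in $\Dg$ has $g = 3$ or $g = 4$. By Proposition \ref{Unique}, there is at most one in each of these genera. It is therefore the disc generated by $(M_3,\omega_{M_3})$ or by $(M_4,\omega_{M_4})$.
\end{proof}

\end{document}
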